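# Fractal solutions of reactor models at high activation energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tubular reactor with recirculation of mass or of heat is treated analytically. As the activation energy grows, its return map is proved to converge to $u\mapsto Au^q(1-u)^p$, with exponents that depend only on the recycle fraction and the heat exchange coefficient. Three kinds of fractal solutions follow for every sufficiently large activation energy. First, the ignited regime has a limit of chaos, and at each point of that limit the Feigenbaum diagram has dimension $0.538\ldots$. Second, chaotic attractors occur for a set of coolant temperatures of positive measure. Third, for heat recirculation every connected quadratic Julia set appears, with arbitrarily small distortion, in the plane of complex initial temperatures.

## 1. Introduction

Chaos in the cooled tubular reactor with recirculation is known from numerical work [1–3]. Berezowski [1] measured two division ratios on its Feigenbaum diagram and obtained the dimension $0.4463$, for both temperature and conversion. He also drew fractal sets of real and complex initial conditions. To our knowledge, neither a complete period-doubling cascade nor chaos has been proved for this model.

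For interval maps with a quadratic extremum, the period-doubling attractor has a universal dimension $D$. It is known rigorously that $0.5370<D<0.5392$ [4], and Pollicott [5] computes $D=0.5380451435\ldots$. The renormalization theory extends to strongly dissipative Hénon-like maps [6,7], for which the dimension of the invariant measure is universal [8]. These results do not say whether the reactor belongs to this class.

The main step of the present work is an explicit limit of the reactor equations with full Arrhenius kinetics. It places the reactor in that class, and it leads to the exact dimension of the diagram and to theorems on the other two kinds of solutions considered in [1]. Only the activation energy has to be large, and only the coolant temperature is tuned. The proofs are given in the appendices.

## 2. Model

The conversion degree $\alpha$ and the temperature $\Theta$ satisfy, for $0\le\xi\le1$, the balances of

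mass
$$\frac{\partial\alpha}{\partial\tau}+\frac{\partial\alpha}{\partial\xi}=\phi(\alpha,\Theta),\tag{1}$$

heat
$$\frac{\partial\Theta}{\partial\tau}+\frac{\partial\Theta}{\partial\xi}=\phi(\alpha,\Theta)+\delta(\Theta_H-\Theta),\tag{2}$$

with the feedback and kinetics
$$\alpha(0,\tau)=xf\alpha(1,\tau),\qquad\Theta(0,\tau)=f\Theta(1,\tau),\tag{3}$$
$$\phi=(1-xf)\,Da\,(1-\alpha)^n\exp\frac{\gamma\beta\Theta}{1+\beta\Theta}.\tag{4}$$

Here $x=1$ means recirculation of mass and $x=0$ recirculation of heat. We fix arbitrary values
$$0<f<1,\qquad\delta>0,\qquad\beta>0,\qquad Da>0,\qquad n\ge1.$$

Integration along characteristics gives the return map $P$, which takes the inlet state at time $\tau$ to the inlet state at time $\tau+1$. For $x=1$ it is a planar diffeomorphism onto its image. For $x=0$ it reduces to a map of the temperature.

Put $\varepsilon=1/(\gamma\beta)$ and
$$c_*=1-xf,\quad h_*=\frac{c_*}{e^\delta-1},\quad q=fe^{-\delta},\quad p=f-q,\quad\theta_*=\ln\frac{\delta h_*}{Da\,c_*^{\,n+1}}.\tag{5}$$
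Introduce the inlet variables $\theta,v$ and the bifurcation parameter $a$ by
$$\Theta(0)=\varepsilon(\theta+\theta_*),\qquad1-\alpha(0)=c_*+\varepsilon v,\qquad\Theta_H=-h_*+\varepsilon\,\frac{a+(1-q)\theta_*}{p}.\tag{6}$$
For $x=0$ one has $v=0$ after the first pass. Finally, let
$$L(\theta)=-\ln(1-e^{-\theta}),\qquad g_a(\theta)=a+q\theta+pL(\theta).\tag{7}$$

Denote by $\Omega$ the set of complex $(\theta,v,a)$ for which $\operatorname{Re}\theta>0$ and the imaginary parts of $\theta$, $v$, $a$ and $L(\theta)$ have modulus less than $1/[2(3+e^\delta+1/p)]$. It contains all real triples with $\theta>0$.

**Theorem 1.** *Near any compact subset of $\Omega$, the map $P$ has a holomorphic extension for all large $\gamma$. Uniformly on that subset,*
$$P(\theta,v)\longrightarrow\bigl(g_a(\theta)+qv,\;0\bigr)\qquad(\gamma\to\infty).\tag{8}$$

The proof is in Appendix A. In the variable $u=e^{-\theta}$ the limit dynamics is
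$$u_{k+1}=e^{-a}\,u_k^{\,q}(1-u_k)^p.\tag{9}$$
It is independent of $n$, $Da$, $\beta$ and the type of recirculation. The term $q\theta$ in (7) is the inlet heat that survives one pass. The term $pL(\theta)$ comes from the ignition delay: a colder feed ignites later, is cooled for a shorter time, and leaves hotter.

The function $g_a$ is strictly convex on $(0,\infty)$ and satisfies $g_a'<q$. Its minimum is at $\theta=\delta$, where
$$g_a(\delta)=a-a_*,\qquad a_*=-q\delta-pL(\delta).$$

Fix $a_1>a_*+\delta$. All values of $g_{a_1}$ lie where $0<g_{a_1}'<q$, so on a compact invariant interval a high iterate is a contraction.

As $a\downarrow a_*$, we have $g_a(\delta)\to0$, $g_a^2(\delta)\to\infty$ and $g_a^3(\delta)\sim q\,g_a^2(\delta)$. Fix $a_0>a_*$ so close to $a_*$ that $g=g_{a_0}$ satisfies
$$g(\delta)<\delta<g^3(\delta)<g^2(\delta).$$
Of the intervals $[g(\delta),\delta]$ and $[\delta,g^2(\delta)]$, the first covers both and the second covers the first. Hence $g_{a_0}$ has positive topological entropy.

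Since $q<1$, there is a compact interval $I\subset(0,\infty)$, with $\delta$ in its interior, such that $g_a(I)\subset\operatorname{int}I$ for all $a\in[a_0,a_1]$. Take two successive temperatures $(X,Y)=(\theta_{k+1},\theta_k)$ as coordinates. By (8), this change of variables converges to the invertible map $(\theta,v)\mapsto(g_a(\theta)+qv,\theta)$. It therefore conjugates $P$ to
$$F(X,Y)=\bigl(g_a(X)+o(1),\;X\bigr)\tag{10}$$
on a fixed complex neighbourhood of $B=I\times I$. For large $\gamma$ we have $F(B)\subset B$. The box $B$ represents the ignited regime.

A *Feigenbaum point* is a boundary point, in $[a_0,a_1]$, of the set of parameters for which $F|_B$ has positive entropy. By (6), such points lie at $\Theta_H=-h_*+O(1/\gamma)$.

**Theorem 2.** *There is $\gamma_0$ such that the following holds for every $\gamma>\gamma_0$.*

1. *At $a=a_1$ a steady state attracts all of $B$, and at $a=a_0$ the entropy is positive. Thus a Feigenbaum point exists.*
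2. *At every Feigenbaum point, cycles of periods $2^k$ converge to a Cantor set $\mathcal O\subset B$ on which the reactor acts as the dyadic adding machine. This set carries the only non-periodic ergodic measure in $B$.*
3. *The set $\mathcal O$, and the set of outlet temperatures on it, have Hausdorff and box dimension $D=0.538\ldots$.*
4. *For recirculation of mass, $\zeta(\mathcal O)$ has Hausdorff and box dimension $D$ for every real $C^1$ function $\zeta$ whose gradient does not vanish on $\mathcal O$. This includes the conversion and the temperature at any position in the tube.*

The proof is in Appendices B and C. Part 4 accounts for the agreement between the temperature and conversion diagrams noticed in [1]. The common dimension in the range of the theorem is not $0.4463$, however. The equation $r_1^D+r_2^D=1$ used in [1] presumes that every branch divides in the same two ratios. The ratios in fact depend on the branch, and that equation has to be replaced by (C1).

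## 3. Fractal sets of initial conditions

In suitable parameter windows, a rescaled iterate of $g_a$ is arbitrarily close to the quadratic family. Together with Theorem 1 this gives the next two results, proved in Appendix D.

### 3.1. Real initial conditions

The first algorithm of [1] displays sensitivity to the initial state. The following theorem shows that such sensitivity occurs on attractors, for a non-negligible set of parameters.

**Theorem 3.** *For every sufficiently large $\gamma$:*

1. *If $x=0$, then for a set of $\Theta_H$ of positive Lebesgue measure $P$ has an absolutely continuous invariant probability with positive Lyapunov exponent.*
2. *If $x=1$, then for a set of $\Theta_H$ of positive Lebesgue measure $P$ has a strange attractor. This means a compact invariant set whose basin has non-empty interior and which contains a dense orbit with positive Lyapunov exponent.*
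3. *If $x=1$, then for a residual subset of some interval of $\Theta_H$ the reactor has infinitely many coexisting stable cycles.*

### 3.2. Complex initial conditions

Let $x=0$. As in the second algorithm of [1], give the temperature a complex initial value and integrate along the real segment $0\le\xi\le1$. The *red set* consists of the initial values for which all iterates exist and all outlet temperatures have modulus less than $5$.

**Theorem 4.** *For every sufficiently large $\gamma$ the following holds. Given $M$ in the Mandelbrot set and $K>1$, there is a value of $\Theta_H$, real if $M$ is real, for which an iterate of $P$ has a quadratic-like restriction $K$-quasiconformally conjugate to $z^2+M$. The Julia set of this restriction lies in the boundary of the red set.*

The Julia set of the Feigenbaum polynomial has dimension above $1.49781$ [9]. Hence the boundary of the red set has Hausdorff dimension above $1.49$ for some real $\Theta_H$. Some connected quadratic Julia sets have positive area [10], so this boundary has positive area for some complex $\Theta_H$.

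## 4. Concluding remarks

Near extinction of the ignited state, both reactor models reduce at high activation energy to the map (9). This proves that they pass from a steady state to chaos, and it determines the dimension of the diagram at every point of the limit of chaos in $B$.

Cooling is necessary. If $\delta=0$ and $x=0$, the return map is increasing. If $\delta=0$ and $x=1$, the difference $\Theta-\alpha$ is multiplied by $f$ at each pass, and the map is increasing on the line $\Theta=\alpha$. Neither case allows chaos.

The theorems cover the values of $Da$, $n$, $f$, $\beta$ and $\delta$ used in [1]. The threshold $\gamma_0$ has not been estimated, so no claim is made for the particular values $\gamma=10$ and $\gamma=15$ used there. Uniqueness of the Feigenbaum point is not claimed either.

## Appendix A. Limit of the return map

The temperature scaling is the classical one of thermal explosion theory [11]. To obtain holomorphic convergence, we integrate along two paths in the complex $\xi$-plane.

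Put $c=1-\alpha$, $E=\Theta+c$ and $h=-\Theta_H=h_*+\varepsilon b$, where $b=-(a+(1-q)\theta_*)/p$. Along a characteristic,
$$\frac{dc}{d\xi}=-\phi=-c^nR(\Theta),\qquad\frac{dE}{d\xi}=-\delta(h+\Theta),\qquad R=c_*Da\exp\frac{\Theta}{\varepsilon(1+\beta\Theta)}.\tag{A1}$$
Inlet values carry the index $0$. All estimates are uniform on a compact subset of $\Omega$.

*Ignition.* Use $c$ as the independent variable, along the segment from $c_0$ to $\varepsilon^2$:
$$c=c_0-m\varepsilon s,\qquad0\le s\le c_*/\varepsilon,\qquad m=\frac{c_0-\varepsilon^2}{c_*}=1+O(\varepsilon).$$
Write $E=E_0-\varepsilon w$ and $\xi=\varepsilon t$. Then $\Theta=\varepsilon(\theta+\theta_*+ms-w)$ and
$$\frac{dt}{ds}=\frac m\phi,\qquad\frac{dw}{ds}=\frac{m\delta(h+\Theta)}{\phi},\qquad t(0)=w(0)=0.\tag{A2}$$

For bounded $s$ and $w$, definition (5) gives $\phi\to\delta h_*e^{\theta+s-w}$. The limit of (A2) has the solution
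$$w=-\ln\bigl[1-e^{-\theta}(1-e^{-s})\bigr],\qquad t=\frac{w}{\delta h_*}.\tag{A3}$$
Since $|e^{-\theta}|<1$, this function $w$ is bounded and tends to $L(\theta)$. Let $C_0$ exceed the supremum of its modulus by $2$.

As long as the solution of (A2) satisfies $|w|\le C_0$, we have $\Theta=\varepsilon s+O(\varepsilon)$. The exponent in $R$ is then $s/(1+\beta\varepsilon s)+O(1)$. Its real part is at least $2\kappa s-O(1)$, where $2\kappa=1/(1+\beta c_*)$.

On the first half of the segment $|c|\ge c_*/3$. On the second half $|c|^n\ge\varepsilon^{2n}\ge e^{-\kappa s}$ for small $\varepsilon$. Thus
$$|dt/ds|+|dw/ds|\le Ce^{-\kappa s},\tag{A4}$$
with $C$ independent of $\varepsilon$.

Choose $s_0$ so that the integral of this bound over $[s_0,\infty)$ is below $1/2$. Continuous dependence on $[0,s_0]$ and (A4) beyond $s_0$ show that $|w|$ never reaches $C_0$. The solution therefore exists on the whole segment and is holomorphic in $(\theta,v,a)$. Letting first $\varepsilon\to0$ and then $s_0\to\infty$, we obtain its end values:
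$$c_1=\varepsilon^2,\qquad E_1=E_0-\varepsilon L+o(\varepsilon),\qquad\xi_1=\frac{\varepsilon L}{\delta h_*}+o(\varepsilon).\tag{A5}$$

*Cooling.* Continue along $\xi=\xi_1+\lambda r$, where $0\le r\le1$ and $\lambda=1-\xi_1$. As long as $|c|\le2\varepsilon^2$, the equation $dE/d\xi=-\delta(h+E)+\delta c$ gives
$$\Theta=-h+(E_1+h)e^{-\delta\lambda r}+O(\varepsilon^2).$$
Using (A5) and $c_*+h_*=h_*e^\delta$, this becomes
$$\Theta=h_*\bigl(e^{\delta(1-r)}-1\bigr)+\varepsilon\Bigl[-b+e^{-\delta r}(\theta+\theta_*+v+b-L)+re^{\delta(1-r)}L\Bigr]+o(\varepsilon).\tag{A6}$$

The first term is non-negative. By the definition of $\Omega$, the imaginary part of the bracket has modulus at most $1/2$. Hence
$$|\arg R|=\frac{|\operatorname{Im}\Theta|}{\varepsilon|1+\beta\Theta|^2}\le\frac12+o(1),$$
so $\rho=\lambda\int_0^rR\,dr'$ has non-negative real part. The mass balance gives
$$c=\varepsilon^2e^{-\rho}\quad(n=1),\qquad c=\varepsilon^2\bigl[1+(n-1)\varepsilon^{2n-2}\rho\bigr]^{-1/(n-1)}\quad(n>1).$$
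In both cases $0<|c|\le\varepsilon^2$. The assumed bound on $c$ is thus never reached, and the solution exists and is holomorphic in the data up to $r=1$.

By (3) and (A6), the next value of $\theta$ is
$$\frac{f\Theta(1)}\varepsilon-\theta_*=q(\theta+v)+pL-pb-(1-q)\theta_*+o(1)=g_a(\theta)+qv+o(1).$$
The next value of $v$ is $xfc(1)/\varepsilon=O(\varepsilon)$. For real data the two paths together traverse $[0,1]$, so the map constructed extends $P$. This proves Theorem 1. ∎

## Appendix B. Renormalization at a Feigenbaum point

A *unimodal map* will mean an analytic map of a compact interval into its interior with exactly one critical point, which is interior and non-degenerate. Such a map has positive entropy, or has finitely many periods, or is infinitely renormalizable by period doubling [12]. In the last case it is of *type* $2^\infty$. We write $\hat g(X,Y)=(g(X),X)$ and consider analytic Hénon-like maps $F=(G(X,Y),X)$ near $\hat g$.

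We recall the renormalization of [7]. Orbits of $F$ are sequences with $X_{k+1}=G(X_k,X_{k-1})$. Let $g$ be of type $2^\infty$, and enlarge its central interval of period two slightly to an interval $J$ with $g^2(J)\subset\operatorname{int}J$. The derivative $g'$ does not vanish near $g(J)$. For $X_0,X_{-2}\in J$ one can therefore solve for $X_{-1}=\chi(X_0,X_{-2})$, and the even terms obey
$$X_2=G\bigl(G(X_0,\chi(X_0,X_{-2})),X_0\bigr).$$
After an affine substitution $X=s(\tilde X)$, this recurrence defines $\mathcal RF$.

Let $g_*$ be the Feigenbaum fixed point, with critical point $0$, $g_*(0)=1$ and $\sigma=-g_*(1)=0.3995\ldots$. We use three published facts.

**(F1)** If $g$ is of type $2^\infty$, its renormalizations converge to $g_*$ uniformly on a complex neighbourhood $V$ of $[-\sigma,1]$. This is due to Sullivan and McMullen; see [12,13].

**(F2)** Among real Hénon-like maps holomorphic on $V\times V$, with $V$ thin, $\hat g_*$ is a hyperbolic fixed point of $\mathcal R$. Its unstable manifold is one-dimensional and consists of maps $\hat g$. Its local stable manifold consists of the nearby infinitely renormalizable maps [7, §4].

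**(F3)** A map on this stable manifold has an invariant Cantor set on which it is the dyadic adding machine. This set is the intersection over $k$ of cycles of $2^k$ pieces whose diameters tend to zero [7, §5]. If the map is a diffeomorphism onto its image, the Cantor set carries no continuous invariant line field [7, §9].

The neighbourhood $V$ may be taken arbitrarily thin and kept fixed from some step on. Indeed, the maps $-\sigma X$, $g_*(-\sigma X)$ and $g_*^{-1}(-\sigma X)$, through which $\mathcal R$ evaluates its argument, contract $[-\sigma,1]$ into itself. Here $g_*^{-1}$ is the branch with positive values. Thus, for each large $N$, $\mathcal R^N$ maps a neighbourhood of $\hat g$ continuously into the space of (F2). Near $\hat g_*$ we use the box $I_*^2$, where $I_*=[-\sigma-3\eta,1+\eta]$ and $\eta>0$ is small.

**Lemma B1.** *If $g$ has positive entropy, so does every $F$ close to $\hat g$.*

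*Proof.* By Misiurewicz's horseshoe theorem [12], some iterate $g^m$ maps each of two disjoint closed intervals $J_0,J_1$ over a neighbourhood of both. Under $F^m$, a curve crossing either vertical strip over $J_i$ becomes a curve crossing both. Every finite itinerary is realized, so the entropy is at least $(\ln2)/m$. ∎

This lemma and the persistence of contractions prove part 1 of Theorem 2.

**Lemma B2.** *Let $g$ have zero entropy, and let $U$ be an open interval around its critical point. If $g$ has finitely many periods, $U$ may instead be empty. For $F$ close to $\hat g$, every ergodic measure that gives no mass to $\{X\in U\}$ is periodic.*

*Proof.* If $g$ has finitely many periods, put $\tilde g=g$. Otherwise obtain $\tilde g$ by cutting off the extremum with a plateau inside $U$. In that case all cycles of $g$ of large period meet the plateau, because the central intervals shrink to the critical point, and at most one cycle of $\tilde g$ meets it. In both cases analyticity shows that $\tilde g$ has finitely many periodic points.

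For an interval map with closed periodic set, every chain recurrent point is periodic [14]. The first coordinates of a recurrent $F$-orbit avoiding $U$ form closed pseudo-orbits of $\tilde g$, with errors tending to zero as $F\to\hat g$. So the support of the measure lies arbitrarily close to one cycle of $\hat g$, of period $m$, say.

Near a point of that cycle, in suitable linear coordinates, $DF^m$ is close to $\operatorname{diag}(\lambda,0)$. If $|\lambda|<1$, then $F^m$ is a contraction there and the measure is periodic.

If $|\lambda|\ge1$, the cone $|\Delta_2|\le|\Delta_1|$ of differences of points is forward invariant. A difference outside this cone stays outside and grows exponentially along backward orbits. Points of the support have backward orbits in the support, so this cannot happen there. The local support is therefore a graph over the first axis, on which $F^{2m}$ preserves order. Its recurrent points are fixed by $F^{2m}$. ∎

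Let $g$ be of type $2^\infty$ and take $U=\operatorname{int}J$. The strip over $J$ is forward invariant under $F^2$. By Lemma B2, every non-periodic ergodic measure of a nearby $F$ comes from one of $\mathcal RF$. Conversely, $\mathcal RF$ is conjugate to a restriction of $F^2$. The variational principle gives
$$h_{\rm top}(F)>0\iff h_{\rm top}(\mathcal RF)>0.\tag{B1}$$
The choice of trapping interval does not matter here: by the same lemma, non-periodic measures live over the intersection of any two trapping intervals around the critical point. In particular, (B1) holds throughout a small open neighbourhood $\mathcal N$ of $\hat g_*$.

*Proof of part 2.* Take any Feigenbaum points $a_i\to a$ belonging to values $\gamma_i\to\infty$. The corresponding maps $F_i$ converge to $\hat g_a$, and every neighbourhood of $F_i$ contains maps of zero entropy and of positive entropy. By Lemmas B1 and B2, $g_a$ is of type $2^\infty$. Choose $N$ with $\mathcal R^k\hat g_a\in\mathcal N$ for all $k\ge N$.

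Suppose that for infinitely many $i$ the sequence $\mathcal R^kF_i$, $k\ge N$, leaves $\mathcal N$, first at the step $k_i$. Then $k_i\to\infty$. By (F2), the maps $\mathcal R^{k_i}F_i$ accumulate at a point $\hat g\ne\hat g_*$ of the local unstable manifold, and $g$ is not of type $2^\infty$.

By the two lemmas, the entropy is either positive throughout a neighbourhood of $\hat g$ or zero throughout it. Repeated use of (B1) transfers this property to a neighbourhood of some $F_i$, which is a contradiction.

By compactness of $[a_0,a_1]$, it follows that $\mathcal R^kF\to\hat g_*$ at every Feigenbaum point once $\gamma$ is large. Now (F3) supplies $\mathcal O$. For large $k$ the map $\mathcal R^kF$ has a fixed point near that of $\hat g_*$. This gives a cycle of $F$ with one point in each piece of level $k$, and these cycles converge to $\mathcal O$. Every non-periodic ergodic measure passes to all levels, so it is the unique invariant measure on $\mathcal O$. ∎

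## Appendix C. Fractal dimension of the diagram

Following Feigenbaum [15], the attractor of $g_*$ is the limit set of the contractions
$$S_0(X)=-\sigma X,\qquad S_1(X)=g_*^{-1}(-\sigma X).$$
They map $I_*$ onto disjoint subintervals of its interior, and $0<|S_1'|<\sigma$. For a binary word $w$, let $S_w$ be the corresponding composition. Bowen's formula and bounded distortion (see [4,5]) give, as $m\to\infty$,
$$\sum_{|w|=m}(\max|S_w'|)^t\to0\quad(t>D),\qquad\sum_{|w|=m}(\min|S_w'|)^t\to\infty\quad(t<D).\tag{C1}$$

We use the planar branches of [7]. The idea of selecting pieces with nearly one-dimensional geometry comes from [8].

Let $F_k=\mathcal R^kF$, with Cantor set $\mathcal O_k$. Then $\mathcal O_k$ is the union of the images of $\mathcal O_{k+1}$ under
$$\psi_{k,1}=\bigl(\chi_k(s_kX,s_kY),\,s_kY\bigr),\qquad\psi_{k,0}=F_k\circ\psi_{k,1}=\bigl(s_kX,\,\chi_k(s_kX,s_kY)\bigr).\tag{C2}$$
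These maps converge in $C^1(I_*^2)$ to
$$\psi_1=(S_1X,S_0Y),\qquad\psi_0=(S_0X,S_1X).$$
A *block* is a composition of maps (C2) at $m$ successive levels. For fixed $m$, the block with word $w$ converges to $\psi_w$ as its starting level grows.

*Upper bound.* The first component of $\psi_w$ is $S_wX$. The second is $S_{0^j1w'}X$ if $w=1^j0w'$, and $S_{0^m}Y$ if $w=1^m$. This correspondence permutes the words of length $m$. In the maximum norm, therefore,
$$\sum_w(\operatorname{Lip}\psi_w)^t\le2\sum_w(\max|S_w'|)^t.$$

For $t>D$, choose $m$ and numbers $\ell_w>\operatorname{Lip}\psi_w$ with $\sum\ell_w^t<1$. From some level $k$ on, every block with word $w$ is $\ell_w$-Lipschitz. Stop each sequence of blocks when the product of the $\ell_w$ first falls below $r$. This covers $\mathcal O_k$ by $O(r^{-t})$ sets of diameter $O(r)$.

The set $\mathcal O$ is a finite union of Lipschitz images of $\mathcal O_k$. Hence $\mathcal O$ and all its Lipschitz images have upper box dimension at most $D$.

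*Lower bound.* Let $0<t<D$. Let $W$ be the set of words of length $m$ beginning with $0$, and put $d_w=\frac12\min|S_w'|$. By (C1), we can fix $m$ with $\sum_Wd_w^t>1$.

For $w=0w'$ we have $\psi_w=(S_0Z,S_1Z)$, where $Z=S_{w'}X$. These maps do not depend on $Y$. Their images lie on one graph of slope less than $1$ in modulus and have disjoint $X$-projections. From some level $k$ on, blocks with words in $W$ consequently have three properties.

- (a) A chord with slope in $[-2,2]$ is mapped to another such chord, and $|\Delta X|$ is multiplied by at least $d_w$.
- (b) Points in the images of different blocks of the same level are joined by such a chord, with $|\Delta X|\ge d$ for a constant $d>0$.
- (c) The derivative of a block maps the slopes $[-2,2]$ into themselves and contracts them by a factor of at most $1/2$.

Let $\mathcal K\subset\mathcal O_k$ consist of the points coded by words from $W$. If two codes first differ after $w_1,\dots,w_j$, then by (a) and (b) the chord between the points has slope in $[-2,2]$ and
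$$|\Delta X|\ge d\,d_{w_1}\cdots d_{w_j}.$$

Give $\mathcal K$ the Bernoulli measure with weights proportional to $d_w^t$; each weight is at most $d_w^t$. A subset whose projection has diameter $r$ has measure at most $(r/d)^t$, as one sees from the smallest cylinder containing it. By the mass distribution principle, the projection of every non-empty relatively open subset of $\mathcal K$ has Hausdorff dimension at least $t$.

By the formula for $\psi_{k,0}$, the $X$-projection of $\mathcal O$ contains an affine copy of that of $\mathcal O_k$. The outlet temperature is an affine function of $X$. Letting $t\uparrow D$ proves part 3 of Theorem 2.

*Other observables.* Let $x=1$ and suppose that $\dim_H\zeta(\mathcal O)<t<D$. Construct $\mathcal K$ for this $t$. Pull $\zeta$ back to level $k$ by the diffeomorphisms $\psi_{j,1}$, keeping its name. Its gradient is still non-zero on the Cantor set, and $F_k$ is a diffeomorphism onto its image.

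Fix $z\in\mathcal K$. By (c), for every $j$ the limit slopes of chords of $\mathcal K$ shrinking to $z$ lie in an interval of length $4\cdot2^{-j}$. These chords thus have a single limit direction $e$.

If the differential of $\zeta\circ F_k^j$ at $z$ did not annihilate $e$, this function would be bi-Lipschitz on a neighbourhood of $z$ in $\mathcal K$. That would give $\dim_H\zeta(\mathcal O)\ge t$. So for every $j\ge0$ the vector $DF_k^j(z)e$ spans $\ker d\zeta$ at $F_k^j(z)$.

The continuous line field $\ker d\zeta$ is then invariant along a dense orbit, and hence on all of $\mathcal O_k$. This contradicts (F3), and part 4 follows. It applies to $\alpha$ and $\Theta$ at any position because the state there is a diffeomorphic function of the inlet state. ∎

## Appendix D. Quadratic windows

**Lemma D1.** *After real affine changes of $\theta$ and $a$, the iterate $g_a^{j+2}$ converges to $z^2+\mu$ as $j\to\infty$, uniformly for complex $|z|,|\mu|\le10$.*

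*Proof.* Let $\Gamma$ be the inverse of the increasing branch of $g_a$, and put $\Lambda_j(\theta,a)=q^j\Gamma^j(\theta)$. By (7),
$$\Lambda_{j+1}-\Lambda_j=-q^j\bigl(a+pL(\Gamma^{j+1}(\theta))\bigr).$$
At $(\delta,a_*)$ these increments are positive, so $\Lambda_j\ge\delta$ and $\Gamma^j(\delta)\to\infty$.

On a far right half-plane, $\Gamma(\theta)=(\theta-a)/q+o(1)$ is holomorphic and maps the half-plane into itself. Hence $\Lambda_j$ converges uniformly on a complex neighbourhood of $(\delta,a_*)$. At real points $\partial_\theta\Lambda_j\ge1$, since $0<g_a'<q$ on the increasing branch.

Near zero, $g_a(\theta)=-p\ln\theta+\omega(\theta,a)$ with $\omega$ holomorphic. Write $a=a_*+e$ and $\nu=g_a''(\delta)/2$. The image of $\delta+y$ is
$$\theta_1=e+\nu y^2(1+O(y)).$$
The equality $g_a^{j+2}(\delta+y)=\delta+y'$ holds when
$$\Lambda_j(\delta+y',a)=q^j\bigl(-p\ln\theta_1+\omega(\theta_1,a)\bigr).\tag{D1}$$

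For large $j$, the intermediate value theorem gives a small solution $e=e_j>0$ with $y=y'=0$. By (D1), $q^j\ln(1/e_j)$ has a positive limit. Therefore
$$T=\frac{pq^j}{e_j\,\partial_\theta\Lambda_j(\delta,a_*+e_j)}$$
satisfies $T\to\infty$ and $e_jT^2\to\infty$. Substitute
$$y=-\frac z{\nu T},\qquad y'=-\frac{z'}{\nu T},\qquad e=e_j+\frac\mu{\nu T^2}.$$

Then $\theta_1-e_j=(z^2+\mu+o(1))/(\nu T^2)=o(e_j)$. The right side of (D1) changes by
$$-\partial_\theta\Lambda_j\,\frac{z^2+\mu+o(1)}{\nu T},$$
while the change of $a$ contributes only $O(T^{-2})$ to the left side. Inverting $\Lambda_j$ gives $z'=z^2+\mu+o(1)$. ∎

Along these orbits the imaginary parts of $\theta$ and $L(\theta)$ tend to zero. For $\theta_1$ this follows from $\theta_1/e_j\to1$. The later points follow the contracting branch. So for a fixed large $j$ the orbits lie in a compact subset of $\Omega$.

Fix such a $j$, put $v=\varrho w$ with $\varrho>0$ sufficiently small, and then take $\gamma$ large. By Theorem 1, the rescaled iterate $H=P^{j+2}$ is as close as desired to
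$$(z,w)\mapsto(z^2+\mu,\,0)\tag{D2}$$
on the complex polydisc of radius $10$. By Cauchy's estimates it is also $C^3$-close, jointly in $(z,w,\mu)$, on a smaller real box.

*Proof of Theorem 3.* Jakobson's theorem gives the measures of part 1, for a parameter set of positive measure, in every interval family $C^3$-close to the quadratic family [12,16]. Viana's extension of the Benedicks–Carleson and Mora–Viana theorems gives the attractors of part 2, again for a set of positive measure, in every smooth family of diffeomorphisms $C^3$-close to (D2) [17]. Both conclusions pass from $H$ to $P$.

For part 3, let $z_+(\mu)=(1+\sqrt{1-4\mu})/2$. Near $\mu=-2$ the map $H$ has a dissipative saddle close to $(z_+,0)$, with eigenvalues close to $4$ and $0$. Its stable manifold contains a curve $C^2$-close to the line $z=-z_+(\mu)$.

Its parametrized unstable manifold is $C^2$-close to $(\Phi_\mu(t),0)$, where
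$$\Phi_\mu(2z_+t)=\Phi_\mu(t)^2+\mu,\qquad\Phi_{-2}(t)=2\cos\sqrt t.$$
Near $t=\pi^2$ the function $\Phi_\mu$ has a non-degenerate minimum with value $\mu$. The signed distance $\mu+z_+(\mu)$ from the line vanishes at $\mu=-2$, with derivative $2/3$.

Thus $H$ has a quadratic homoclinic tangency that unfolds with non-zero speed. By the Newhouse–Robinson theorem, such an unfolding at a dissipative saddle contains parameter intervals in which infinitely many sinks coexist on a residual set [18]. ∎

*Proof of Theorem 4.* Fix a large $\gamma$. For $x=0$, $H$ is a map of $z$ alone. We rescale it once more, by the standard construction at a Misiurewicz parameter [19,20].

Translate the critical point to $0$. Let $\lambda(\mu)\approx4$ be the multiplier of the fixed point near $2$, and let $\Phi$ linearize $H$ there, so that $H\circ\Phi(t)=\Phi(\lambda t)$. Since $\Phi$ is close to $2\cos\sqrt t$, it has a simple zero $t_0(\mu)$ near $\pi^2/4$. Near $z=0$, write
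$$H^2(z)=\Phi\bigl(A_0(\mu)+A_2(\mu)z^2+O(z^3)\bigr).$$
Here $A_2\ne0$, and the transversality computed above gives $A_0$ a simple real zero $\mu_0$.

For large $i$, choose real $\mu_i\to\mu_0$ with $\lambda_i^{\,i}A_0(\mu_i)=t_0(\mu_i)$, where $\lambda_i=\lambda(\mu_i)$. Substitute
$$z=C_1\lambda_i^{-i}Z,\qquad\mu=\mu_i+C_2\lambda_i^{-2i}M.$$
Taylor expansion gives
$$H^{i+2}(z)=\lambda_i^{-i}\,\Phi'(t_0)\bigl(A_2C_1^2Z^2+A_0'C_2M+o(1)\bigr),$$
with the coefficients evaluated at $\mu_0$. For suitable real $C_1,C_2$, the rescaled map converges to $Z^2+M$ on bounded sets.

For large $i$ this is a quadratic-like family of winding number one. Straightening maps its connectedness locus homeomorphically onto the Mandelbrot set [19]. It commutes with complex conjugation, so real values of $M$ come from real parameters. The conjugacy on a fundamental annulus can be chosen $C^1$-close to the identity, so its dilatation is below $K$ for large $i$.

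The imaginary parts of all intermediate states are $O(\lambda_i^{-i})$. With $\gamma$ fixed, these states therefore lie so close to the real domain that integration along real $\xi$ is possible and agrees with the holomorphic extension of $P$. Their outlet temperatures are $O(\varepsilon)$, so the Julia set lies in the red set.

On the interior of the red set the iterates are bounded and holomorphic, hence normal by Montel's theorem. Repelling cycles are dense in the Julia set, so it does not meet that interior. It therefore lies in the boundary. ∎

## References

[1] M. Berezowski, Fractal solutions of reactor models, arXiv:1604.01611.

[2] E. W. Jacobsen, M. Berezowski, Chaotic dynamics in homogeneous tubular reactors with recycle, Chem. Eng. Sci. 53 (1998).

[3] M. Berezowski, Chaos predictability in a chemical reactor, arXiv:2012.03783.

[4] A. Burbanks, A. Osbaldestin, J. Thurlby, Rigorous bounds on the Hausdorff dimension of Feigenbaum attractors, arXiv:2102.11239.

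[5] M. Pollicott, Dimension of the Feigenbaum attractor, arXiv:2606.12052.

[6] P. Collet, J.-P. Eckmann, H. Koch, Period doubling bifurcations for families of maps on $\mathbb R^n$, J. Stat. Phys. 25 (1981).

[7] A. de Carvalho, M. Lyubich, M. Martens, Renormalization in the Hénon family, I: universality but non-rigidity, J. Stat. Phys. 121 (2005); arXiv:math/0508477.

[8] M. Lyubich, M. Martens, Probabilistic universality in two-dimensional dynamics, arXiv:1106.5067.

[9] A. Dudko, I. Gorbovickis, W. Tucker, Lower bounds on the Hausdorff dimension of some Julia sets, arXiv:2204.07880.

[10] X. Buff, A. Chéritat, Quadratic Julia sets with positive area, Ann. of Math. 176 (2012).

[11] D. A. Frank-Kamenetskii, Diffusion and Heat Transfer in Chemical Kinetics, Plenum, 1969.

[12] W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer, 1993.

[13] E. de Faria, W. de Melo, A. Pinto, Global hyperbolicity of renormalization for $C^r$ unimodal mappings, Ann. of Math. 164 (2006).

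[14] L. Block, J. E. Franke, The chain recurrent set for maps of the interval, Proc. Amer. Math. Soc. 87 (1983).

[15] M. J. Feigenbaum, Presentation functions, fixed points, and a theory of scaling function dynamics, J. Stat. Phys. 52 (1988).

[16] M. V. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, Comm. Math. Phys. 81 (1981).

[17] M. Viana, Strange attractors in higher dimensions, Bol. Soc. Brasil. Mat. 24 (1993).

[18] C. Robinson, Bifurcation to infinitely many sinks, Comm. Math. Phys. 90 (1983).

[19] A. Douady, J. H. Hubbard, On the dynamics of polynomial-like mappings, Ann. Sci. École Norm. Sup. 18 (1985).

[20] C. T. McMullen, The Mandelbrot set is universal, in: The Mandelbrot Set, Theme and Variations, Cambridge University Press, 2000.
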